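\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}{p_{\sharp}}

\begin{document}
\title[The sharp Liouville exponent in non-convex cones]{The sharp Liouville exponent for anisotropic $p$-Laplacian equations in non-convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Neumann problem for the Finsler $p$-Laplacian equation $-\Delta_p^Hu=f(u)$, $1<p<N$, in a cone of $\R^N$. For convex cones, Chen, Dai, Gui and Luo proved a Liouville theorem up to the Sobolev exponent $p^*$. We show that without convexity a second exponent appears, namely $\ps=\frac{p(N-2)}{N-1-p}$. If $0<tf(t)\le\alpha\int_0^tf$ with $\alpha<\min\{p^*,\ps\}$, then all nonnegative solutions, bounded or not, vanish, for every Finsler norm and every cone over a John domain. This is the whole subcritical range when $N\le2p$. The exponent is sharp: for $N\ge6$ and each $\alpha\in(\ps,p^*]$ we construct a smooth norm, a cone of this class and a bounded positive solution with $f(u)=u^{\alpha-1}$. In particular, the critical equation can have bounded positive solutions of infinite energy. For cones over $C^1$ domains, the Liouville theorem holds for all subcritical powers.
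\end{abstract}
\maketitle
{\small {\bf Keywords:} Finsler $p$-Laplacian; non-convex cones; Liouville type theorems; sharp exponent; infinite-energy solutions.}

\section{Introduction}

\subsection{Background and setting of the problem}
The subject of this paper is the Neumann problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&-\Delta^H_pu=f(u)\quad&&\text{in }\C,\\
&\ba(\nabla u)\cdot\nu=0&&\text{on }\partial\C,
\end{aligned}\right.
\end{equation}
where $N\ge3$, $1<p<N$, and
$$\Delta_p^Hu=\operatorname{div}\ba(\nabla u),\qquad \ba(\xi)=H^{p-1}(\xi)\nabla H(\xi).$$
As in \cite{CDGL,CFR}, a \emph{Finsler norm} $H$ is convex and positively homogeneous of degree one. Away from the origin it is positive and of class $C^2$, and $\nabla^2(H^2)$ is positive definite there. It need not be even.

The set $\C\subseteq\R^N$ is an open connected cone with vertex at the origin, and $\omega=\C\cap\mathbb S^{N-1}$. We call $\C$ a \emph{John cone} if $\omega$ is the whole sphere or a John domain. The latter means that, for some $c>0$, every point of $\omega$ is joined to a fixed point by a curve $\gamma$, parametrized by arc length, with $\operatorname{dist}(\gamma(\tau),\partial\omega)\ge c\tau$. Convex cones, cones over Lipschitz domains, and their products with Euclidean spaces satisfy an interior cone condition, so they are John cones. We write $\C_R=\C\cap B_R(0)$.

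\begin{defn}
A weak solution of \eqref{eq} is a function $u$ with $u\in W^{1,p}(\C_R)$ and $f(u)\in L^1(\C_R)$ for all $R>0$, such that
$$\int_\C\ba(\nabla u)\cdot\nabla\psi\dd x=\int_\C f(u)\psi\dd x$$
for every $\psi\in W^{1,p}(\C)\cap L^\infty(\C)$ with bounded support.
\end{defn}

Let $p^*=\frac{Np}{N-p}$. For $\C=\R^N$ and $H(\xi)=|\xi|$, the nonexistence of positive solutions with $f(u)=u^{\alpha-1}$, $p<\alpha<p^*$, is due to Gidas and Spruck \cite{GS} when $p=2$ and to Serrin and Zou \cite{SZ} in general. Han, Sun, Wang and Zhang \cite{HSWZ} recently proved it on manifolds of nonnegative Ricci curvature under the Pohozaev type condition
\begin{equation}\label{F}
f\in C[0,\infty),\qquad 0<tf(t)\le\alpha F(t)\quad\text{for }t>0,\qquad F(t):=\int_0^tf,
\end{equation}
with $\alpha<p^*$. For the critical power, Ciraolo, Figalli and Roncoroni \cite{CFR} classified the positive solutions of finite energy in convex cones. In $\R^N$ the energy assumption was removed by Ou \cite{Ou} for $p>\frac{N+1}3$, by Zhang \cite{Zh} for all $p$, and by Le \cite{Le} for all $p$ and all Finsler norms.

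The work closest to ours is that of Chen, Dai, Gui and Luo \cite{CDGL}, who assume that $\C$ is convex. They show that bounded nonnegative solutions of \eqref{eq} vanish if $f>0$ and $tf'(t)\le(\alpha-1)f(t)$ on $(0,\infty)$ for some $\alpha<p^*$ \cite[Theorem 1.2]{CDGL}. For pure powers they remove the boundedness assumption \cite[Theorem 1.3]{CDGL}. They also extend Ou's classification to convex cones, so that in this case too the energy is automatically finite.

Convexity enters \cite{CDGL,CFR} through the sign of a boundary term in a Bochner type identity. It is known that the critical equation has nonradial solutions of finite energy in some non-convex cones \cite{CP,CPP}. This does not decide the following questions.

\smallskip
\textit{$(1)$ For which exponents does the subcritical Liouville theorem survive when the convexity of $\C$ is dropped?}

\textit{$(2)$ Must a positive solution of the critical equation in a non-convex cone have finite energy?}
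\smallskip

We find the threshold in the first question for $N\ge6$, and for all $N\le2p$. We answer the second question in the negative.

\subsection{Main results}
Set
$$\ps:=\frac{p(N-2)}{N-1-p}\quad\text{if }p<N-1,\qquad \ps:=\infty\quad\text{if }p\ge N-1 .$$
Thus $\ps-1$ is the Serrin exponent in dimension $N-1$. For $\alpha>p$ one checks that
\begin{equation}\label{equiv}
\alpha<\ps\iff(N-1-p)(\alpha-p)<p(p-1),\qquad\qquad \ps<p^*\iff N>2p .
\end{equation}
Our first result needs neither convexity of the cone nor boundedness of the solution.

\begin{thm}\label{Liou}
Let $N\ge3$, $1<p<N$, let $H$ be a Finsler norm and let $\C$ be a John cone. Assume that $f$ satisfies \eqref{F} for some $\alpha<\min\{p^*,\ps\}$. Then every nonnegative weak solution of \eqref{eq} is identically zero.
\end{thm}

\begin{rem}
The condition $tf'\le(\alpha-1)f$ implies $tf\le\alpha F$ by integration. Hence, for $N\le2p$, Theorem \ref{Liou} contains Theorems 1.2 and 1.3 of \cite{CDGL}. It removes the convexity of $\C$, the boundedness of $u$, and the differentiability and monotonicity assumptions on $f$.
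\end{rem}

For $N>2p$ the exponent $\ps$ cannot be increased.

\begin{thm}\label{exist}
Let $p>1$, $N\ge6$, $N>2p$ and $\ps<\alpha\le p^*$. Then there are a Finsler norm $H\in C^\infty(\R^N\setminus\{0\})$ and a cone $\C=\R\times\C'$, where $\C'\subset\R^{N-1}$ is a cone over a Lipschitz domain, such that \eqref{eq} with $f(u)=u^{\alpha-1}$ has a bounded positive weak solution $u$. This solution is periodic in the first variable, and $\int_\C|\nabla u|^p\dd x=\infty$.

If $\alpha\le p^*$ is close enough to $p^*$, then $H$ can be chosen even. For such $\alpha$ the existence statement, without evenness, also holds when $N=5>2p$.
\end{thm}

Combining the two theorems gives a criterion in terms of the dimension.

\begin{cor}
Suppose that $N\ge5$ or $p\ge2$. The Liouville theorem for \eqref{eq} holds for all subcritical powers, all Finsler norms and all John cones if and only if $N\le2p$.
\end{cor}

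The cones in Theorem \ref{exist} are singular along a line. If the vertex is the only singular point, the whole subcritical range of powers is recovered in every dimension.

\begin{thm}\label{smooth}
Let $N\ge3$, $1<p<N$, let $H$ be a Finsler norm and suppose that $\omega$ is a $C^1$ domain. If $f(u)=u^{\alpha-1}$ with $1<\alpha<p^*$, then every nonnegative weak solution of \eqref{eq} is identically zero.
\end{thm}

\begin{rem}
For $p=2$, $N\ge6$ and $f(u)=u^q$, the threshold in the class of John cones is $q=\frac{N-1}{N-3}$ instead of $q=\frac{N+2}{N-2}$. When $N>2p$, we do not decide the endpoint $\alpha=\ps$. We also leave open the range $\ps<\alpha<p^*$ for $N=3,4$ (which is nonempty only if $p<2$), and its lower part for $N=5$.
\end{rem}

Let us describe the main difficulties and ideas. In Theorem \ref{Liou} the Bochner identity is not available. Neither is the continuous Steiner symmetrization used by Lu and Zhang \cite{LZ} for the H\'enon equation, since $H$ has no reflection symmetry. We use the Pohozaev identity on well chosen spheres. This follows the feedback method of Souplet \cite{So}, where the exponent $\frac{N-1}{N-3}$ appears for the Laplacian; for the $p$-Laplacian, Phan and Duong \cite{PD} used it when $N<p+1$. In place of the second order estimates of \cite{So}, we choose spheres that avoid, simultaneously for all large $M$, the thin shells in which $\{u>M\}$ has large capacity.

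The solutions in Theorem \ref{exist} are invariant under a screw motion and concentrate along a helix. The cone has a thin horn, in which the problem behaves like a critical one in a weighted space of dimension $\frac{p\alpha}{\alpha-p}$. The energy of a helix is then an explicit function of its radius, given by the weighted volume of a Wulff shape. We design $H$ so that this function has a local minimum. The passage from such a minimum to a solution is modelled on del Pino and Felmer \cite{DF}, with an obstacle in place of their penalization. A suitable obstacle is available when $\alpha>\ps$.

\smallskip
Section 2 contains the preliminary estimates. Theorems \ref{Liou} and \ref{smooth} are proved in Section 3, and Theorem \ref{exist} in Section 4. The letter $C$ stands for positive constants that may change at each occurrence, and $p'=\frac p{p-1}$.

\section{Preliminaries}

In this section and the next, $\C$ is a John cone and $f$ satisfies \eqref{F} with $\alpha<p^*$. Since \eqref{F} is preserved when $\alpha$ increases, we assume $\alpha>p$. Note that
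\begin{equation}\label{mono}
F(t)/t^\alpha\ \text{ is nonincreasing},\qquad f(t)\le C(1+t^{\alpha-1}).
\end{equation}

The sets $\omega$ and $\C_1$, and the products of $\omega$ with bounded intervals, are John domains. Hence they support the Sobolev and Poincar\'e inequalities with the usual exponents \cite{Boj}. Test functions need not vanish on $\partial\C$, so the Moser iteration of \cite{Se,Tr} runs on the sets $\C_R$ with radial cut-off functions, the lemma of Bombieri and Giusti \cite{BG} replacing that of John and Nirenberg. This gives the following standard facts.

\begin{lem}\label{harnack}
Let $u\not\equiv0$ be a nonnegative weak solution of \eqref{eq}. Then $u$ is bounded on each $\C_R$, and $m(R):=\inf_{\C_R}u>0$. For $0<\gamma<\frac{N(p-1)}{N-p}$,
$$\int_{\C_R}u^\gamma\dd x\le CR^Nm(R)^\gamma,$$
with $C$ independent of $u$, $f$ and $R$.
\end{lem}

The proof of \eqref{Fm} below, by summing increments of $F$ between medians, follows an idea of \cite{HSWZ}.

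\begin{lem}\label{basic}
Let $u$ be a positive weak solution of \eqref{eq}, and let $\theta\ge0$ be Lipschitz and nonincreasing on $[0,\infty)$. Then, with $C=C(N,p,H,\C)$,
\begin{gather}
\int_{\C_R}\big(f(u)\theta(u)+|\theta'(u)||\nabla u|^p\big)\dd x\le C\theta(0)R^{N-p}m(R)^{p-1},\label{flux}\\
F(m(R))\le CR^{-p}m(R)^p.\label{Fm}
\end{gather}
\end{lem}

\begin{proof}
Let $\zeta$ be a standard cut-off function between $B_R$ and $B_{2R}$, and let $\epsilon>0$ be small. The test function $\zeta^pu^{-\epsilon}$ gives $\int_{\C_R}u^{-1-\epsilon}|\nabla u|^p\le CR^{-p}\int_{\C_{2R}}u^{p-1-\epsilon}$. By H\"older's inequality and Lemma \ref{harnack},
$$\int_{\C_R}|\nabla u|^{p-1}\le\Big(\int_{\C_R}u^{-1-\epsilon}|\nabla u|^p\Big)^{\frac1{p'}}\Big(\int_{\C_R}u^{(1+\epsilon)(p-1)}\Big)^{\frac1p}\le CR^{N-p+1}m(R)^{p-1}.$$
Testing with $\zeta\theta(u)$ and using this bound on $\C_{2R}$, we obtain \eqref{flux}.

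Let $R_j=2^jR$ and let $t_j$ be a median of $u$ on $\C_{R_j}$. By Lemma \ref{harnack}, $m(R_j)\le t_j\le Cm(R_j)$. If $\inf_\C u>0$, then $f(u)$ would be bounded away from zero on half of each $\C_{R_j}$, uniformly in $j$, contradicting \eqref{flux} with $\theta=1$. Hence $t_j\to0$.

Let $J$ be the closed interval with endpoints $t_j,t_{j+1}$, let $T$ be the projection of $\R$ onto $J$, and put $\delta_j=\int_Jf$. The function $F(T(u))$ takes each of the values $F(t_j)$ and $F(t_{j+1})$ on a subset of $\C_{R_{j+1}}$ of measure at least $\frac12|\C_{R_j}|$. We apply the $L^1$ Poincar\'e inequality and H\"older's inequality, and then \eqref{flux} with $\theta=1$ and with $\theta(t)=\int_t^\infty f\mathbf 1_J$:
$$\delta_j\le CR_j^{1-N}\int_{\C_{R_{j+1}}}f(u)\mathbf 1_J(u)|\nabla u|\dd x\le C\delta_j^{1/p}\Big(\frac{m(R)}{R_j}\Big)^{p-1}.$$
Thus $\delta_j\le CR_j^{-p}m(R)^p$, and \eqref{Fm} follows from $F(m(R))\le F(t_0)\le\sum_j\delta_j$.
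\end{proof}

The following Pohozaev type inequality requires no regularity of $\partial\C$.

\begin{lem}\label{poho}
Let $u$ be a nonnegative weak solution of \eqref{eq}. Let $\phi\ge0$ be Lipschitz on $[0,\infty)$, compactly supported and constant near $0$. Then, with $C=C(N,p,H,\alpha)$,
$$\int_\C\phi(|x|)\big(|\nabla u|^p+F(u)\big)\dd x\le C\int_\C|x||\phi'(|x|)|\Big(|\nabla u|^p+F(u)+\frac{u^p}{|x|^p}\Big)\dd x.$$
\end{lem}

\begin{proof}
By approximation we may take $\phi$ smooth. The flow $\Phi_\tau$ of $Y=\phi(|x|)x$ preserves every ray, so $u\circ\Phi_\tau-u$ is a test function. With $W=H^p/p$, convexity gives
$$\int_\C\Big(W(\nabla(u\circ\Phi_\tau))-W(\nabla u)-f(u)(u\circ\Phi_\tau-u)\Big)\dd x\ge0,$$
with equality at $\tau=0$. The left side is differentiable at $\tau=0$: change variables in the first term, and use $(u\circ\Phi_\tau-u)/\tau\to Y\cdot\nabla u$ in $L^p$ in the last. Its derivative is therefore zero. Integration along rays gives $\int f(u)Y\cdot\nabla u=-\int F(u)\operatorname{div}Y$, and so
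$$\int_\C\ba(\nabla u)\cdot(\nabla Y)^T\nabla u\dd x=\int_\C\big(W(\nabla u)-F(u)\big)\operatorname{div}Y\dd x.$$
Consequently,
$$\int_\C\phi\Big(NF(u)-\frac{N-p}pH^p(\nabla u)\Big)\le C\int_\C|x||\phi'|\big(|\nabla u|^p+F(u)\big).$$
The test function $\phi u$ and \eqref{F} give
$$\int_\C\phi\big(H^p(\nabla u)-\alpha F(u)\big)\le C\int_\C|\phi'|u|\nabla u|^{p-1}.$$
We multiply the second inequality by a number in $(\frac{N-p}p,\frac N\alpha)$, add it to the first, and use Young's inequality.
\end{proof}

The dimension $N-1$ enters through the next estimate on thin shells.

\begin{lem}\label{shell}
Let $b>\max\{N-1-p,0\}$. There are $\eta,C>0$ with the following property. Let $J\subset[1,2]$ be an interval of length $\ell$, let $\Sigma=\{x\in\C:|x|\in J\}$, and let $v\in W^{1,p}(\Sigma)$. If
$$Q:=\int_\Sigma(|\nabla v|^p+|v|^p)\dd x\le\ell^{1+b},$$
then $|\{x\in\Sigma:v\ge1\}|\le C\ell^{p+\eta}Q$.
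\end{lem}

\begin{proof}
Identify $\Sigma$ with $J\times\omega$ and let $\bar v$ be the mean of $v$ in the radial variable. Then $\|v-\bar v\|_p\le C\ell\|\nabla v\|_p$. Reflect $v-\bar v$ across the ends of $J$ and cut it off at distance $\ell$. The Sobolev inequality on $(-1,4)\times\omega$ gives $\|v-\bar v\|_{L^{p^*}(\Sigma)}^p\le CQ$.

By the assumption on $b$ there is a finite $q$ with $W^{1,p}(\omega)\subset L^q(\omega)$ and $b(q/p-1)>p$. For this exponent $\|\bar v\|_{L^q(\omega)}^p\le CQ/\ell$. Where $v\ge1$, either $v-\bar v\ge\frac12$ or $\bar v\ge\frac12$. Hence
$$|\{v\ge1\}|\le CQ^{\frac N{N-p}}+C\ell\,(Q/\ell)^{\frac qp}\le CQ\Big(\ell^{\frac{p(1+b)}{N-p}}+\ell^{b(\frac qp-1)}\Big),$$
and both exponents of $\ell$ exceed $p$.
\end{proof}

Finally, Section 4 needs a sharp weighted Sobolev inequality; for $\tau=0$ compare \cite{CRS,CFR}. We denote the last coordinate of $\R^3$ by $s$.

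\begin{lem}\label{sobolev}
Let $k>0$, $n=k+3>p$ and $\alpha=\frac{np}{n-p}$. Let $A\subset\R^3$ be a convex body with $0$ in its interior, and put $h(\xi)=\max_{a\in A}(-a\cdot\xi)$ and $V=\int_{A\cap\{s>0\}}s^k$. There is $c_{n,p}>0$, depending only on $n$ and $p$, such that
$$\int_{\{s>\tau\}}h(\nabla v)^ps^k\ge c_{n,p}V^{\frac pn}\Big(\int_{\{s>\tau\}}v^\alpha s^k\Big)^{\frac p\alpha}$$
for all $\tau\ge0$ and all $0\le v\in W^{1,p}(\{s>\tau\})$ with bounded support. For $\tau=0$ the constant is optimal among Lipschitz functions.
\end{lem}

\begin{proof}
Let $A^+=A\cap\{s\ge0\}$ and let $\mathfrak m$ be the measure with density $s^k$. Borell's inequality \cite{Bor} states that $\mathfrak m(E+\theta A^+)^{1/n}\ge\mathfrak m(E)^{1/n}+\theta V^{1/n}$ for $\theta>0$ and nonempty compact $E\subset\{s\ge0\}$. If $E\subset\{s\ge\tau\}$, then also $E+\theta A^+\subset\{s\ge\tau\}$. Let $v$ be smooth, which suffices by density. Differentiation at $\theta=0$ shows that almost every superlevel set $E$ of $v$ satisfies
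$$\int_{\partial E\cap\{s>\tau\}}h\Big(\frac{\nabla v}{|\nabla v|}\Big)s^k\ge nV^{\frac1n}\mathfrak m(E)^{1-\frac1n}.$$
Let $v^*(\rho)$ be the decreasing rearrangement of $v$ with respect to $nV\rho^{n-1}\dd\rho$. The coarea formula and H\"older's inequality give $\int h(\nabla v)^ps^k\ge\int_0^\infty|(v^*)'|^pnV\rho^{n-1}\dd\rho$. This proves the inequality, with $c_{n,p}$ the best Sobolev constant for the measure $n\rho^{n-1}\dd\rho$ on $(0,\infty)$. For $\tau=0$, the rearrangement inequality is an equality for nonincreasing functions of the gauge of $A$, which proves optimality.
\end{proof}

\section{The Liouville type theorems in non-convex cones}

Theorem \ref{Liou} rests on the following energy estimate.

\begin{prop}\label{energy}
Let $p<\alpha<\min\{p^*,\ps\}$ and let $u$ be a positive weak solution of \eqref{eq}. Then, with $C=C(N,p,H,\C,\alpha)$,
$$\int_{\C_R}|\nabla u|^p\dd x\le CR^{N-p}m(2R)^p\qquad\text{for all }R>0.$$
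\end{prop}

\begin{proof}
Replace $u$ by $u(Rx)/m(2R)$. The new nonlinearity still satisfies \eqref{F}, so we may assume $R=1$ and $m(2)=1$. By \eqref{Fm}, \eqref{mono} and \eqref{F},
\begin{equation}\label{growth}
F(t)\le Ct^\alpha,\qquad f(t)\le Ct^{\alpha-1}\qquad\text{for }t\ge1,
\end{equation}
with $C$ independent of $u$ and $f$. For $1\le r\le2$ put
$$E(r)=1+\int_{\C_r}\big(|\nabla u|^p+F(u)\big)\dd x,\qquad e=|\nabla u|^p+F(u)+u^p .$$
Lemma \ref{harnack} and the Poincar\'e inequality give $\int_{\C_r}u^p\le CE(r)$.

For $M\in\{1,2,4,\dots\}$ define
$$\ell_M=M^{-\frac{\alpha-p}p},\qquad v_M=\min\Big\{1,\frac{(u-M)_+}M\Big\},\qquad c_M=|\nabla v_M|^p+v_M^p .$$
We use \eqref{flux} with $\theta(u)=1-v_M$, and Lemma \ref{harnack} with $\gamma=p-1$, to get the first of the bounds
\begin{equation}\label{cM}
\int_{\C_2}c_M\dd x\le CM^{1-p},\qquad\int_{\C_r}c_M\dd x\le CM^{-p}E(r).
\end{equation}
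The second follows from $M^pc_M\le|\nabla u|^p+u^p$. By \eqref{equiv} we can fix $b$ with
$$\max\{N-1-p,0\}<b<\frac{p(p-1)}{\alpha-p}.$$
Let $1\le r_1<r_2\le2$, $h=r_2-r_1$ and $E=E(r_2)$. Below, $\eta_1,\dots,\eta_4$ are positive and depend only on $N,p,\alpha$.

\smallskip
\noindent{\bf Step 1.} \emph{Selection of radii.} Divide $[r_1,r_2]$ into closed intervals of length $\ell_M$ and a remainder shorter than $\ell_M$. Call one of the full intervals light if the integral of $c_M$ over the corresponding shell is at most $\ell_M^{1+b}$. Let $L_M$ be the union of the light intervals, and put
$$\zeta_M(r)=\min\{1,\ell_M^{-1}\operatorname{dist}(r,\R\setminus L_M)\}.$$
By \eqref{cM}, at most $CM^{1-p}\ell_M^{-1-b}$ of the full intervals are not light. The upper bound on $b$ therefore gives
\begin{equation}\label{badradii}
|\{r\in[r_1,r_2]:\zeta_M(r)<1\}|\le C\big(M^{1-p}\ell_M^{-b}+\ell_M\big)\le CM^{-\eta_1}.
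\end{equation}

\smallskip
\noindent{\bf Step 2.} \emph{The energy at level $M$.} Let $A_M=\{x\in\C:|x|\in L_M,\ u\ge2M\}$. Apply Lemma \ref{shell} to $v_M$ on each light shell and sum. Since $\ell_M^pM^{-p}=M^{-\alpha}$, \eqref{cM} gives
\begin{equation}\label{AM}
M^\alpha|A_M|\le CM^{-\eta_2}E .
\end{equation}
Test the equation with $2M\zeta_M(|x|)v_{2M}$ and apply H\"older's inequality to the term containing $\zeta_M'$:
$$\int_{\{2M\le u<4M\}}\zeta_M|\nabla u|^p\dd x\le CM\int_{A_M}f(u)\dd x+C\big(M^\alpha|A_M|\big)^{\frac1p}E^{\frac1{p'}}.$$
Split $A_M$ at the level $u=M^{1+\eta_3}$, where $\eta_3=\eta_2/\alpha$. Using \eqref{growth} below this level and \eqref{F} above it, we find
$$M\int_{A_M}f(u)\dd x\le CM^{\alpha+\eta_3(\alpha-1)}|A_M|+\alpha M^{-\eta_3}\int_{\C_{r_2}}F(u)\dd x\le CM^{-\eta_3}E .$$
Moreover, $F(u)+u^p\le CM^\alpha$ where $u<4M$. Together with \eqref{AM}, this yields
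\begin{equation}\label{level}
\int_{\{2M\le u<4M\}}\zeta_M(|x|)\,e\dd x\le CM^{-\eta_4}E .
\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{Absorption.} For a dyadic $M_0$ let
$$G=\{r\in[r_1,r_2]:\zeta_M(r)=1\text{ for all dyadic }M\ge M_0\}.$$
By \eqref{flux} and \eqref{growth}, the integral of $e$ over $\C_2\cap\{u<2M_0\}$ is at most $CM_0^\alpha$. Summing \eqref{badradii} and \eqref{level} over $M\ge M_0$, we get
$$|G|\ge h-CM_0^{-\eta_1},\qquad\int_{\{x\in\C:\,|x|\in G\}}e\dd x\le CM_0^\alpha+CM_0^{-\eta_4}E .$$
Choose $M_0$ comparable to $(C_0/h)^{1/\min\{\eta_1,\eta_4\}}$, with $C_0$ large. Then $|G|\ge h/2$, and Lemma \ref{poho} with $\phi(r)=|G\cap(r,\infty)|/|G|$ gives
$$E(r_1)\le1+\frac Ch\big(M_0^\alpha+M_0^{-\eta_4}E(r_2)\big)\le\frac12E(r_2)+\frac C{(r_2-r_1)^{\beta}}$$
for some $\beta=\beta(N,p,\alpha)$. Since $E(2)<\infty$, the standard iteration lemma \cite[Lemma 6.1]{Gi} gives $E(1)\le C$.
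\end{proof}

\noindent{\bf Proof of Theorem \ref{Liou}.}
We may assume $p<\alpha<\min\{p^*,\ps\}$. Suppose that $u\not\equiv0$, so that $u>0$. For $R\ge1$ we have $m(R)\le m(1)$, and \eqref{mono} gives $F(m(R))\ge c\,m(R)^\alpha$ with $c>0$ independent of $R$. By \eqref{Fm}, $m(R)\le CR^{-p/(\alpha-p)}$. Proposition \ref{energy} now yields
$$\int_{\C_R}|\nabla u|^p\dd x\le CR^{N-\frac{p\alpha}{\alpha-p}},$$
and the exponent is negative because $\alpha<p^*$. Hence $u$ is a positive constant, which contradicts $f(u)>0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{smooth}.}
The case $\alpha\le p$ is contained in Theorem \ref{Liou}. Let $\alpha>p$ and $\gamma=\frac p{\alpha-p}$. We claim that $u(x)\le C|x|^{-\gamma}$.

If not, the doubling lemma \cite[Lemma 5.1]{PQS} provides points $x_j\in\overline\C$ such that, with $M_j=u(x_j)^{1/\gamma}$,
$$|x_j|M_j>2j,\qquad u\le2^\gamma u(x_j)\quad\text{in }\C\cap B_{j/M_j}(x_j).$$
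The functions $u_j(x)=u(x_j+x/M_j)/u(x_j)$ solve the same Neumann problem in $M_j(\C-x_j)$. They are bounded by $2^\gamma$ in $B_j$, and $u_j(0)=1$. Since $\omega$ is $C^1$ and $|x_j|M_j\to\infty$, a subsequence of these domains converges locally in $C^1$ to $\R^N$ or to a half-space. The $u_j$ are locally uniformly H\"older continuous up to the boundary, and locally bounded in $C^{1,\theta}$ in the interior \cite{Se,To}. By the Caccioppoli inequality, $\ba(\nabla u_j)$ is locally bounded in $L^{p'}$ up to the boundary. A subsequence therefore converges to a bounded nonnegative weak solution in the limit domain, with value $1$ at the origin. This contradicts the Liouville theorem for bounded solutions in convex cones \cite[Theorem 1.2]{CDGL}, and the claim follows.

By the claim and the Caccioppoli inequality,
$$\int_{\C_{2R}\setminus\C_R}\big(|\nabla u|^p+u^\alpha+R^{-p}u^p\big)\dd x\le CR^{N-\gamma\alpha}\to0\qquad\text{as }R\to\infty .$$
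Lemma \ref{poho}, with a standard cut-off function between $R$ and $2R$, gives $u\equiv0$. \qed

\section{Construction of positive solutions above the exponent \texorpdfstring{$\ps$}{p-sharp}}

In this section $N\ge5$, $N>2p$ and $\ps<\alpha\le p^*$. In particular $p<N-1$, and $\alpha$ is strictly below the Sobolev exponent in dimension $N-1$. We set
$$n=\frac{p\alpha}{\alpha-p}\ge N,\qquad k=n-3,\qquad\kappa=n-N,\qquad d=N-4,$$
so that $\alpha=\frac{np}{n-p}$.

Write the points of $\R^N$ as $(t,y)$, with $t\in\R$ and $y=(y_1,y_2,y_3)\in\mathbb C\times\mathbb C\times\R^{N-5}$. For an integer $j\in\{1,2\}$ to be chosen, let
$$R_\varphi y=(e^{ij\varphi}y_1,e^{i\varphi}y_2,y_3).$$
Fix a unit vector $\mathbf e\in\R^{N-5}$; if $N=5$, the third component is omitted throughout. Put
$$y^0=(1,0,\mathbf e),\quad y^1=(0,i,0),\quad y^2=(i,0,0),\quad Z=\{y:y_1=0,\ \operatorname{Im}y_2=0\}.$$
Then $\dim Z=d$ and $\R^{N-1}=\operatorname{span}(y^0,y^1,y^2)\oplus Z$.

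\subsection{The norm}
Let $K\subset\R\times\R^{N-1}$ be a convex body with $0$ in its interior. For $\sigma\ge0$ define
$$K_\sigma=\big\{(a+\sigma c,\rho,s)\in\R^3:(a,\rho y^0+sy^1+cy^2)\in K\big\},\qquad V(\sigma)=\int_{K_\sigma\cap\{s>0\}}s^k .$$

\begin{lem}\label{norm}
In each of the following cases there are $j$, an $R_\varphi$-invariant body $K$ with smooth boundary of positive curvature, and numbers $0<\sigma_-<\sigma_0<\sigma_+$, such that
\begin{equation}\label{well}
\sigma_0^\kappa V(\sigma_0)<\min\{\sigma_-^\kappa V(\sigma_-),\ \sigma_+^\kappa V(\sigma_+)\}.
\end{equation}
$(\mathrm i)$ $N\ge6$.\\
$(\mathrm{ii})$ $N=5$ and $\alpha$ is close to $p^*$.\\
$(\mathrm{iii})$ $N\ge6$ and $\alpha$ is close to $p^*$, with the additional property $K=-K$.
\end{lem}

\begin{proof}
Inequality \eqref{well} persists under small changes of $\alpha$, and of $K$ in the Hausdorff distance. Any convex body can be approximated by smooth bodies of positive curvature, and averaging their support functions restores the symmetries. So we may ignore smoothness, and in (ii) and (iii) we may take $\alpha=p^*$, that is, $\kappa=0$.

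(i) Let $j=1$ and, for small $\vartheta>0$,
\begin{equation}\label{K}
K=\{(a,y):|y_2-y_1|\le1+a,\ |y_2+y_1|\le1-a,\ |y_3|\le\vartheta\}.
\end{equation}
In the definition of $K_\sigma$ we then have $|\rho|\le\vartheta$. For $\rho=0$ and $0<s<1$, the admissible pairs $(a,c)$ form the rectangle
$$|a+c|\le1-s,\qquad|a-c|\le1+s .$$
The maximum of $a+\sigma c$ on it is $1-\sigma s$ if $\sigma\le1$, and $\sigma-s$ if $\sigma\ge1$. Hence, as $\vartheta\to0$,
$$\frac{V(\sigma)}{4\vartheta}\to V_0(\sigma):=\begin{cases}\frac1{k+1}-\frac\sigma{k+2},&\sigma\le1,\\[2pt]\frac\sigma{k+1}-\frac1{k+2},&\sigma\ge1.\end{cases}$$
The function $\sigma^\kappa V_0(\sigma)$ is strictly increasing for $\sigma\ge1$. Its left logarithmic derivative at $\sigma=1$ is $\kappa-(k+1)=2-N<0$. Thus \eqref{well} holds with $\sigma_0=1$ when $\vartheta$ is small.

(ii) Let $j=1$ and let $K$ be given by \eqref{K} without the last condition. For $\rho^2+s^2<1$ and $s>0$, the admissible pairs $(a,c)$ form the centrally symmetric convex set
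$$-1+\sqrt{\rho^2+(s-c)^2}\le a\le1-\sqrt{\rho^2+(s+c)^2},$$
and for $\rho^2+s^2>1$ there are none. On this set $c$ ranges over an interval $[-c^*,c^*]$ with $c^*>0$, and $a$ is maximal only at $c=-\min\{s,c^*\}<0$. So the maximum of $a+\sigma c$ has negative derivative at $\sigma=0$, and $V'(0+)<0$. Since $V(\sigma)\to\infty$ as $\sigma\to\infty$, \eqref{well} follows.

(iii) Let $j=2$ and
$$K=\operatorname{conv}\{\pm(1,-ie^{2i\varphi},ie^{i\varphi}):\varphi\in\R\}\times\{|y_3|\le\vartheta\}.$$
For $\rho=0$ and $0<s<1$, the set of admissible $(a,c)$ is centrally symmetric, because $K$ is invariant under $-\mathrm{Id}$ and $R_\pi$. The maximum of $a$ on it is $1$. Where $a=1$, the numbers $s$ and $-c$ are the means of $\cos\varphi$ and $\cos2\varphi$ for a symmetric probability measure on the circle. The largest such $c$ is $1-2s^2$. Hence $V_0=\lim_{\vartheta\to0}V/(4\vartheta)$ satisfies
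$$V_0'(0+)=\int_0^1s^k(1-2s^2)\dd s=\frac{1-k}{(k+1)(k+3)}<0 .$$
Again $V_0(\sigma)\to\infty$ as $\sigma\to\infty$, and \eqref{well} holds for small $\vartheta$.
\end{proof}

We fix $j$ and $K$ from Lemma \ref{norm} and define
$$H(\xi)=\max_{a\in K}(-a\cdot\xi),\qquad h_\sigma(\xi)=\max_{a\in K_\sigma}(-a\cdot\xi),\qquad S(r)=c_{n,p}\big(r^{-\kappa}V(1/r)\big)^{\frac pn}.$$
Then $H$ is a smooth $R_\varphi$-invariant Finsler norm, even in case (iii). The function $S$ is positive and continuous. With $r_\pm=1/\sigma_\mp$ and $I=(r_-,r_+)$, \eqref{well} says that
\begin{equation}\label{S0}
S_0:=\min_{\overline I}S<\min\{S(r_-),S(r_+)\}.
\end{equation}

\subsection{The cone and its Sobolev inequality}
For $0<\delta<\eps<\frac12$, let $\Omega\subset\R\times Z$ be the union of a thin \emph{horn} and a \emph{reservoir}:
$$\Omega=\{\eps^2<s\le\eps,\ |z|<\delta s^{k/d}\}\cup\{\eps<s<1,\ |z|<1\}.$$
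This is a Lipschitz domain. Define $\C=\R\times\C'$, where
$$\C'=\big\{R_\varphi\big(r(y^0+sy^1+z)\big):\varphi\in\R/2\pi\mathbb Z,\ r>0,\ (s,z)\in\Omega\big\}.$$
On $\{s>0\}$ the parameters $(\varphi,r,s,z)$ are smooth coordinates, and the Jacobian is a constant multiple of $r^{N-2}$. Thus $\C'$ is a cone over a connected Lipschitz domain. On it, $|y|$ is comparable to $r$, uniformly in $\eps$ and $\delta$.

Call a function on $\C$ \emph{helical} if $u(t-j\varphi,R_\varphi y)=u(t,y)$ for all $\varphi\in\R$. Such a function is $2\pi j$-periodic in $t$, and $H(\nabla u)$ is helical as well. We identify $u$ with its restriction $u(t,r,s,z)$ to $\varphi=0$, and integrate over one period with respect to
$$\dd\mu=\frac{r^{N-2}}{|B_1^d|\,\delta^d}\dd t\dd r\dd s\dd z,$$
where $B_1^d$ is the unit ball of $Z$. The symbol $\nabla u$ still denotes the gradient in $\R^N$. Let $\mathcal X$ be the space of weakly differentiable helical functions with $\int(|\nabla u|^p+r^{-p}|u|^p)\dd\mu<\infty$, and put
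$$D(u)=\int H^p(\nabla u)\dd\mu .$$
From now on, constants are independent of $\eps$ and $\delta$ unless these are said to be fixed. As $p<N-1$, Hardy's inequality in the variable $r$ gives
\begin{equation}\label{hardy}
\int r^{-p}|u|^p\dd\mu\le CD(u),\qquad u\in\mathcal X .
\end{equation}
We write $o(1)$ for a quantity that tends to $0$ when first $\delta\to0$ (in the sense of the upper limit) and then $\eps\to0$.

\begin{lem}\label{thin}
$(\mathrm i)$ Let $J\subset(0,\infty)$ be a compact interval. Then, uniformly for $0\le u\in\mathcal X$,
\begin{gather}
\Big(\int_{\{r\in J\}}S(r)^{\frac\alpha p}u^\alpha\dd\mu\Big)^{\frac p\alpha}\le(1+o(1))D(u),\label{sob}\\
\int_{\{r\in J,\ s>\eps\}}u^\alpha\dd\mu\le o(1)D(u)^{\frac\alpha p}.\label{res}
\end{gather}
$(\mathrm{ii})$ There is $0\le u\in\mathcal X$, vanishing for $r\notin I$, with $\int u^\alpha\dd\mu=1$ and $D(u)\le S_0+o(1)$.
\end{lem}

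\begin{proof}
{\bf Step 1.} \emph{The gradient in the horn.} Let $r$ range over a compact interval $J'\subset(0,\infty)$ containing $J\cup\overline I$ in its interior. At $\varphi=0$ the vector $\xi=\nabla_yu$ is determined by
$$\xi\cdot(y^0+sy^1+z)=u_r,\qquad\xi\cdot y^1=\frac{u_s}r,\qquad\xi|_Z=\frac{\nabla_zu}r,\qquad\xi\cdot(ijy_1,iy_2,0)=ju_t .$$
The last relation expresses the helical symmetry. Hence $|\nabla u|$ is comparable to $|(u_t,u_r,u_s,\nabla_zu)|$. In the horn we have $s+|z|\le2\eps$, so
$$\xi\cdot y^0=u_r+O(\eps|\nabla u|),\qquad\xi\cdot y^2=\frac{u_t}r+O(\eps|\nabla u|).$$
By convex duality, the minimum of $H$ over all covectors with a given restriction to $\R\times\operatorname{span}(y^0,y^1,y^2)$ is the support function of the section of $-K$ by this subspace. By the definition of $K_\sigma$, it follows that in the horn
\begin{equation}\label{relax}
\min_{\nabla_zu}H(\nabla u)=(1+O(\eps))\,\mathfrak h(u),\qquad\mathfrak h(u):=h_{1/r}\Big(u_t,u_r,\frac{u_s}r\Big),
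\end{equation}
where the minimum is taken with $u_t,u_r,u_s$ fixed.

\smallskip
\noindent{\bf Step 2.} \emph{The limit $\delta\to0$.} Fix $\eps$, and take any $0\le u_\delta\in\mathcal X$ with $D(u_\delta)=1$, along a sequence $\delta\to0$. By \eqref{hardy}, the $W^{1,p}$ norm of $u_\delta$ on the part $\{r\in J'\}$ of the reservoir, for the measure $\dd t\dd r\dd s\dd z$, is $O(\delta^{d/p})$. This set is a fixed Lipschitz domain of dimension $N-1$. The Sobolev embedding gives
$$\int_{\{r\in J',\ s>\eps\}}u_\delta^\alpha\dd\mu=O(\delta^{d(\alpha/p-1)}),$$
which proves \eqref{res}. The trace of $u_\delta$ on $\{s=\eps\}$ is $O(\delta^{d/p})$ in $L^q$ for some $q>p$. The mouth $\Gamma=\{r\in J',\ s=\eps,\ |z|<\delta\eps^{k/d}\}$ has area $O(\delta^d)$, so H\"older's inequality gives
\begin{equation}\label{mouth}
\delta^{-d}\int_\Gamma u_\delta^p=O(\delta^{d(1-p/q)})\to0 .
\end{equation}

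In the horn put $z=\delta s^{k/d}\hat z$. Its part $\{r\in J'\}$ becomes $\mathcal T\times B_1^d$, where $\mathcal T=(\R/2\pi j\mathbb Z)\times J'\times(\eps^2,\eps)$. The measure $\mu$ becomes the product of
$$\dd\mu_0=r^{N-2}s^k\dd t\dd r\dd s$$
with the normalized measure on $B_1^d$. In the new variables, $u_\delta$ is bounded in $W^{1,p}$ and its $\hat z$-gradient is $O(\delta)$ in $L^p$. Its $s$-derivative differs from the old one by $O(\delta)$ in $L^p$. So a subsequence converges, weakly in $W^{1,p}$ and strongly in $L^\alpha$, to a function $v(t,r,s)\ge0$. By \eqref{mouth}, \eqref{relax} and lower semicontinuity,
$$v=0\quad\text{on }\{s=\eps\},\qquad\int_{\mathcal T}\mathfrak h(v)^p\dd\mu_0\le1+C\eps .$$
Thus \eqref{sob} follows once we show that, for all such $v$,
\begin{equation}\label{limit}
\Big(\int_{\{r\in J\}}S^{\frac\alpha p}v^\alpha\dd\mu_0\Big)^{\frac p\alpha}\le(1+o(1))\int_{\mathcal T}\mathfrak h(v)^p\dd\mu_0\qquad\text{as }\eps\to0 .
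\end{equation}

\smallskip
\noindent{\bf Step 3.} \emph{The limit $\eps\to0$.} Take functions $\chi_l(t,r)\ge0$, supported in $\{r\in J'\}$, with $\sum\chi_l^p\le1$ and with equality for $r\in J$. We require supports of diameter at most $\sqrt\eps$, bounded overlap, and $|\nabla\chi_l|\le C/\sqrt\eps$. Since $v=0$ at $s=\eps$ and $s^k$ is increasing, we have $\int v^p\dd\mu_0\le\eps^p\int|v_s|^p\dd\mu_0$. Minkowski's inequality then gives
$$\sum_l\int\mathfrak h(\chi_lv)^p\dd\mu_0\le(1+C\sqrt\eps)\int\mathfrak h(v)^p\dd\mu_0 .$$
On the support of $\chi_l$, freeze $r$ in the coefficients at a value $r_l$, at the cost of a factor $1+o(1)$, and put $s'=r_ls$. Then $\mathfrak h$ becomes $h_{1/r_l}$ applied to the gradient in $(t,r,s')$. Since $N-3-k=-\kappa$, the measure becomes $r_l^{-\kappa}(s')^k\dd t\dd r\dd s'$. Extend $\chi_lv$ by zero for $s>\eps$ and apply Lemma \ref{sobolev} with $\tau=r_l\eps^2$. As $1-\frac p\alpha=\frac pn$, we obtain
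$$\big\|S\chi_l^pv^p\big\|_{L^{\alpha/p}(\mu_0)}\le(1+o(1))\int\mathfrak h(\chi_lv)^p\dd\mu_0 .$$
Summation over $l$ and the triangle inequality give \eqref{limit}. This proves (i).

\smallskip
\noindent{\bf Step 4.} \emph{Proof of} (ii). Let $r_0\in I$ satisfy $S(r_0)=S_0$. Let $v_0$ be a Lipschitz function with bounded support which is almost optimal in Lemma \ref{sobolev} for $A=K_{1/r_0}$ and $\tau=0$. Put
$$v(t,r,s)=v_0\big(\eps^{-3/2}(t,r-r_0,r_0s)\big),$$
extended periodically in $t$. For small $\eps$ it vanishes near $s=\eps$ and for $r\notin I$. As $\eps\to0$, its quotient $\int_{\mathcal T}\mathfrak h(v)^p\dd\mu_0/(\int_{\mathcal T}v^\alpha\dd\mu_0)^{p/\alpha}$ tends to a number as close to $S_0$ as we wish.

Fix $\eps$, and approximate in $L^p$ the value of $\nabla_zu$ that realizes the minimum in \eqref{relax} for $v$ at $z=0$. We use a smooth map $P(t,r,s)\in Z$ with compact support in $\{r\in I,\ \eps^2<s<\eps\}$. Let $u=(v+P\cdot z)_+$ in the horn and $u=0$ in the reservoir. The function $P\cdot z$ and its derivatives in $t,r,s$ are $O(\delta)$, while its $z$-gradient is $P$. So \eqref{relax} gives (ii) after normalization.
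\end{proof}

\subsection{The obstacle problem}
The assumption $\alpha>\ps$ is used in the following lemma. It is equivalent to the possibility of choosing $\gamma$ with
$$\frac p{\alpha-p}<\gamma<\frac{N-1-p}{p-1}.$$
Fix such a $\gamma$, and let $\varrho(y)$ be the gauge of the projection of $K$ to $\R^{N-1}$.

\begin{lem}\label{barrier}
Given $\lambda_0>0$, the helical function $w=c_0(1+\varrho(y)^{p'})^{-\gamma/p'}$ satisfies, for small $c_0>0$ independent of $\eps$ and $\delta$,
$$-\Delta_p^Hw\ge\lambda_0w^{\alpha-1}\quad\text{in }\C,\qquad\ba(\nabla w)\cdot\nu=0\quad\text{on }\partial\C .$$
\end{lem}

\begin{proof}
The field $\ba(\nabla w)$ does not depend on $t$. By duality between $H(0,-\,\cdot)$ and $\varrho$, its $y$-component is
$$-(c_0\gamma)^{p-1}(1+\varrho^{p'})^{-B/p'}y,\qquad B=\gamma(p-1)+p .$$
So the field is tangent to $\partial\C$, and
$$-\Delta_p^Hw\ge(c_0\gamma)^{p-1}(N-1-B)(1+\varrho^{p'})^{-B/p'}.$$
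By the choice of $\gamma$ we have $B<N-1$ and $B<\gamma(\alpha-1)$. Hence the right side is at least a fixed positive multiple of $c_0^{p-\alpha}w^{\alpha-1}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{exist}.}
By \eqref{S0} there is a union $\mathcal N\subset(0,\infty)$ of two small closed intervals, centered at $r_-$ and $r_+$, on which $S>S_0$. Fix $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$ and $\zeta=1$ on $I\setminus\mathcal N$. By \eqref{hardy},
\begin{equation}\label{C1}
\Big|\int\ba(\nabla u)\cdot\nabla(\zeta(r)u)\dd\mu\Big|\le C_1D(u),\qquad u\in\mathcal X .
\end{equation}
Fix $w$ from Lemma \ref{barrier} with $\lambda_0=4C_1S_0$, and consider
$$\Lambda=\inf\Big\{D(u):u\in\mathcal A,\ \int u_+^\alpha\dd\mu=1\Big\},\qquad\mathcal A=\{u\in\mathcal X:u\le w\text{ where }r\notin I\}.$$
By Lemma \ref{thin}(ii), $\Lambda\le S_0+o(1)$. For fixed $\eps$ and $\delta$, the embedding of $\mathcal X$ into $L^\alpha$ is compact on compact ranges of $r$. Also $w\in L^\alpha(\mu)$, because $\gamma\alpha>n>N-1$. So the infimum is attained, and passing to the positive part gives a minimizer $u\ge0$.

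\smallskip
\noindent{\bf Step 1.} \emph{The mass near $r_\pm$ is small.} Where $r\notin I$ we have $u^\alpha\le(r^pw^{\alpha-p})\,r^{-p}u^p$, and $r^pw^{\alpha-p}\to0$ uniformly as $r\to0$ or $r\to\infty$. By \eqref{hardy}, the integral of $u^\alpha$ over $\{r\notin J\}$ is therefore uniformly small if the compact interval $J$ is large. On $\{r\in J\setminus I\}$, the reservoir contributes $o(1)$ by \eqref{res}. The horn contributes $O(\eps^{k+1})$ there, since $u\le c_0$. Hence $\int_{\{r\notin I\}}u^\alpha\dd\mu=o(1)$. Now \eqref{sob} and the bound on $\Lambda$ give
$$\int_{\{r\in I\}}\big(S(r)^{\frac\alpha p}-S_0^{\frac\alpha p}\big)u^\alpha\dd\mu=o(1).$$
The integrand is nonnegative, and so
\begin{equation}\label{small}
\int_{\{r\in\mathcal N\}}u^\alpha\dd\mu=o(1),\qquad\int\zeta u^\alpha\dd\mu=1-o(1).
\end{equation}
In particular we may assume $\Lambda\le2S_0$ and $\int\zeta u^\alpha\dd\mu\ge\frac12$.

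\smallskip
\noindent{\bf Step 2.} \emph{The variational inequality.} Let $\tilde u\in\mathcal A$, and suppose that $\tilde u=0$ or that $\tilde u=u$ outside a compact range of $r$. By the implicit function theorem there is a $C^1$ function $\theta(\tau)$, with $\theta(0)=0$, such that $(1+\theta(\tau)\zeta)(u+\tau(\tilde u-u))$ satisfies the integral constraint. This function lies in $\mathcal A$ for small $\tau\ge0$. Differentiating at $\tau=0$, we obtain
\begin{equation}\label{VI}
\int\ba(\nabla u)\cdot\nabla(\tilde u-u)\dd\mu\ge\lambda\int u^{\alpha-1}(\tilde u-u)\dd\mu,\qquad\lambda=\frac{\int\ba(\nabla u)\cdot\nabla(\zeta u)\dd\mu}{\int\zeta u^\alpha\dd\mu}.
\end{equation}
The choice $\tilde u=0$ and \eqref{C1} show that $0<\Lambda\le\lambda\le\lambda_0$. The choice $\tilde u=u-\psi$ gives
\begin{equation}\label{sub}
\int\ba(\nabla u)\cdot\nabla\psi\dd\mu\le\lambda\int u^{\alpha-1}\psi\dd\mu
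\end{equation}
for every $0\le\psi\in\mathcal X$ supported in a compact range of $r$.

\smallskip
\noindent{\bf Step 3.} \emph{A pointwise bound.} Fix $L>0$, independent of $\eps$ and $\delta$, with $w\ge4L$ on $\{r\in\mathcal N\}$. Let $L_l=(2-2^{-l})L$. Let $\mathcal N_l$ be obtained by shrinking both intervals of $\mathcal N$ about their centers by the factor $\frac12(1+2^{-l})$. Put
$$Y_l=\int_{\{r\in\mathcal N_l\}}(u-L_l)_+^\alpha\dd\mu .$$
Take $\psi=\zeta_l^p(u-L_{l+1})_+$ in \eqref{sub}, where $\zeta_l(r)$ is a cut-off function between $\mathcal N_{l+1}$ and $\mathcal N_l$. On $\{u>L_{l+1}\}$ we have $u\le2^{l+3}(u-L_l)$ and $u^p\le L^{p-\alpha}u^\alpha$. Together with \eqref{sob}, this gives
$$Y_{l+1}^{p/\alpha}\le CD\big(\zeta_l(u-L_{l+1})_+\big)\le C^{l+1}(1+L^{p-\alpha})Y_l .$$
Since $\alpha>p$, it follows that $Y_l\to0$ if $Y_0$ is below a threshold independent of $\eps$ and $\delta$. By \eqref{small} we can fix first $\eps$ and then $\delta$ so that this holds. Thus
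\begin{equation}\label{gap}
u\le2L\le\frac w2\qquad\text{for $r$ near $r_-$ and near $r_+$}.
\end{equation}
The same iteration on a neighborhood of $\overline I$, with $L$ large, shows that $u$ is bounded on $\{r\in I\}$. Elsewhere $u\le w$, so $u$ is bounded in $\C$.

\smallskip
\noindent{\bf Step 4.} \emph{Removal of the obstacle.} Let $0\le\psi\in\mathcal X$ be bounded and supported in a compact range of $r$. Define $\chi_\tau=(u+\tau\psi-w)_+$ where $r\notin I$, and $\chi_\tau=0$ where $r\in I$. For small $\tau>0$, \eqref{gap} shows that $\chi_\tau$ vanishes near $r_\pm$. Hence $\chi_\tau\in\mathcal X$ and $\tilde u=u+\tau\psi-\chi_\tau\in\mathcal A$. Note that $u\le w$ where $\chi_\tau>0$, and that $\nabla u=\nabla w$ a.e.\ on $\{u=w\}$. From \eqref{VI}, Lemma \ref{barrier} and the monotonicity of $\ba$ we get
\begin{align*}
\tau\int\big(\ba(\nabla u)\cdot\nabla\psi-\lambda u^{\alpha-1}\psi\big)\dd\mu
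&\ge\int\big(\ba(\nabla u)\cdot\nabla\chi_\tau-\lambda u^{\alpha-1}\chi_\tau\big)\dd\mu\\
&\ge\int\big(\ba(\nabla u)-\ba(\nabla w)\big)\cdot\nabla\chi_\tau\dd\mu\\
&\ge-\tau\int_{\{u<w<u+\tau\psi\}}|\ba(\nabla u)-\ba(\nabla w)||\nabla\psi|\dd\mu .
\end{align*}
The last integral tends to $0$ with $\tau$. So equality holds in \eqref{sub} for such $\psi$, and then also for bounded $\psi$ of either sign.

Finally, let $\psi$ be any test function on $\C$. Since $p<N-1$, cutting $\psi$ off near the line $\{y=0\}$ changes it arbitrarily little in $W^{1,p}$. So we may assume that it vanishes near this line. We sum its translates by the period and average over the screw motions. By the invariance of $u$ and $H$, the two sides of the weak formulation for $\psi$ equal those for the resulting helical function, taken over one period. Therefore $\lambda^{1/(\alpha-p)}u$ is a bounded weak solution of \eqref{eq} with $f(u)=u^{\alpha-1}$. It is positive by the strong maximum principle. It is periodic in $t$ and $D(u)>0$, so its energy on $\C$ is infinite. \qed

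\end{document}
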